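\documentclass[english]{amsart}

\usepackage{babel}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand\bR{{\mathbb R}}
\newcommand\bC{{\mathbb C}}
\newcommand\db{\bar\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Dynamical degrees on hyperk\"ahler manifolds]
{An elementary proof of Oguiso's formula for dynamical degrees on hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oguiso proved that every dynamical degree of an automorphism of a hyperk\"ahler manifold is a power of the first one. We derive this from a pointwise identity of differential forms, Stokes' theorem and the expansion of $(1+2xt+t^2)^n$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a {\it hyperk\"ahler manifold} of dimension $2n$. This means that $X$ is compact, K\"ahler and simply connected, and that its holomorphic $2$-forms are the constant multiples of one nowhere degenerate form $\sigma$.
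\par\vskip 4pt
This note gives an elementary proof of the following theorem of Oguiso (\cite{Og09} Theorem 1.1). The dynamical degrees $d_k$ and the topological entropy $h$ are recalled in Section 2.

\begin{theorem}\label{main}
Every holomorphic automorphism $g$ of $X$ satisfies
$$d_{2n-k}(g)=d_k(g)=d_1(g)^k\quad (0\le k\le n),\qquad h(g)=n\log d_1(g).$$
Consequently, when $h(g)>0$,
$$1=d_0(g)<d_1(g)<\cdots<d_n(g)>d_{n+1}(g)>\cdots>d_{2n}(g)=1.$$
\end{theorem}

We read it off from an exact identity in which no automorphism appears.

\begin{theorem}\label{exact}
Let $\eta$, $\eta'$ be K\"ahler forms on $X$ with $\int_X\eta^{2n}=\int_X(\eta')^{2n}=1$, and put $\delta_k=\int_X(\eta')^k\wedge\eta^{2n-k}$. Then, as polynomials in $t$,
$$\sum_{k=0}^{2n}\binom{2n}{k}\delta_k\,t^k=(1+2\delta_1t+t^2)^n.$$
\end{theorem}

The right hand side is palindromic in $t$, and for $k\le n$ its coefficient of $t^k$ has degree $k$ in $\delta_1$. These two properties account for the equalities $d_{2n-k}=d_k$ and $d_k=d_1^k$ respectively.
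\par\vskip 4pt
The argument in \cite{Og09} is brief, but it rests on three substantial results. The bound $d_k\ge d_1^k$ comes from Verbitsky's theorem that ${\rm Sym}^kH^2(X,\bR)$ embeds in $H^{2k}(X,\bR)$ for $k\le n$. That theorem is proved with hyperk\"ahler metrics \cite{Ve96} or with the deformation theory of $X$ \cite{Bo96}. The opposite bound comes from the concavity of $k\mapsto\log d_k$, that is, from the Khovanskii--Teissier--Gromov inequalities. The symmetry comes from the description of the characteristic polynomial of $g^*$ on $H^2$ by Salem and cyclotomic polynomials \cite{Og07}, which depends on the signature of the Beauville--Bogomolov--Fujiki form. Lo Bianco's account (\cite{LB16} Section 6) also starts from Verbitsky's theorem. Bogomolov, Kamenova, Lu and Verbitsky (\cite{BKLV16} Section 6) recover the formula from a study of the eigenvalues on the whole cohomology ring. Amerik and Cantat (\cite{AC25} Theorem C) describe the growth on $H^{k,k}$ in the zero entropy case as well.
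\par\vskip 4pt
Our proof uses none of those three results, and it quotes no theorem about hyperk\"ahler manifolds. Apart from the general facts listed in Section 2, it needs only exterior algebra and Stokes' theorem.
\par\vskip 4pt
One intermediate statement, Lemma \ref{fujiki}, is classical: it is the $(1,1)$ case of the Beauville--Fujiki relation (\cite{Be83}, \cite{Fu87} Theorem 4.7, \cite{GHJ03} Proposition 23.14), and Theorem \ref{exact} is its restriction to a pencil of K\"ahler forms. The usual proofs of this relation again go through deformations or hyperk\"ahler metrics, so quoting it would only move the difficulty. We prove the case we need by a direct computation. The device behind that computation is to contract with $\sigma$ and then use that $H^{0,2}(X)$ is a line. It is borrowed from the theory of Rozansky--Witten classes; see Kapranov \cite{Ka99}, Hitchin and Sawon \cite{HS01}, and especially Britze and Nieper \cite{BN01}, whose Section 1 contains more general linear algebra of the same kind. What we offer is the short route from this device to Theorem \ref{main}.
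\par\vskip 4pt
The proofs are in Section 3. Section 4 contains two illustrations.

\section{Dynamical degrees and entropy - the general facts used}

Here we fix the definitions and state everything that will be quoted. Let $f$ be a holomorphic automorphism of a compact K\"ahler manifold $(M,\eta)$ of dimension $m\ge1$. For $0\le k\le m$, set
$$\delta_k(f)=\int_M f^*\eta^k\wedge\eta^{m-k}>0,\qquad
d_k(f)=\lim_{\ell\to\infty}\delta_k(f^\ell)^{1/\ell}.$$
The limit $d_k(f)$ is the {\it $k$-th dynamical degree}. It exists and equals the spectral radius of $f^*$ on $H^{k,k}(M,\bR)$, whatever $\eta$ is (see \cite{DS05} Section 2). Since $\int_M(f^\ell)^*\eta^m=\int_M\eta^m>0$, the classes $(f^\ell)^*[\eta]$ do not tend to $0$. Hence
\begin{equation}\label{one}
d_1(f)\ge 1.
\end{equation}
\par\vskip 4pt
The {\it topological entropy} enters only through the theorem of Gromov and Yomdin (\cite{Gr03}, \cite{Yo87}):
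\begin{equation}\label{gy}
h(f)=\max_{0\le k\le m}\log d_k(f).
\end{equation}
\par\vskip 4pt
Finally, we use Hodge symmetry: holomorphic $2$-forms on $M$ are closed, and conjugation maps $H^0(M,\Omega_M^2)$ bijectively onto the Dolbeault group $H^{0,2}_{\db}(M)$. For our $X$, it gives
\begin{equation}\label{line}
H^{0,2}_{\db}(X)=\bC\,[\bar\sigma],\qquad [\bar\sigma]\ne0.
\end{equation}

\section{Proof of Theorems \ref{main} and \ref{exact}}

All forms are smooth and complex valued, and we omit the sign $\wedge$.
\par\vskip 4pt
As the $(2n,0)$-form $\sigma^n$ vanishes nowhere, multiplication by $\sigma^n$ is a bijection from $(0,p)$-forms to $(2n,p)$-forms for each $p$. So every $(1,1)$-form $\alpha$ on $X$ determines a unique $(0,2)$-form $\tau=\tau(\alpha)$ by
\begin{equation}\label{tau}
2\,\sigma^n\tau=n\,\sigma^{n-1}\alpha^2.
\end{equation}

\begin{lemma}\label{point}
$\alpha^{2n}=\binom{2n}{n}\sigma^n\tau^n$.
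\end{lemma}

\begin{proof}
We work at one point of $X$. Take a basis $x_1,y_1,\dots,x_n,y_n$ of the $(1,0)$-covectors in which $\sigma$ is standard, and write
$$\sigma=\sum_{i=1}^n x_iy_i,\qquad \alpha=\sum_{i=1}^n(x_ia_i+b_iy_i)$$
with $(0,1)$-covectors $a_i$, $b_i$. Products of two covectors commute with each other and have square zero, and $(x_ia_i)(b_iy_i)=(x_iy_i)(a_ib_i)$.

We have $\sigma^n=n!\prod_jx_jy_j$ and $n\sigma^{n-1}=n!\sum_i\prod_{j\ne i}x_jy_j$. The $i$-th product in this sum kills every term of $\alpha^2$ except $2(x_ia_i)(b_iy_i)$. Thus $n\sigma^{n-1}\alpha^2=2\sigma^n\sum_ia_ib_i$, that is, $\tau=\sum_ia_ib_i$. Therefore
$$\alpha^{2n}=(2n)!\prod_{i}(x_ia_i)(b_iy_i)
=(2n)!\prod_ix_iy_i\prod_ia_ib_i
=(2n)!\,\frac{\sigma^n}{n!}\,\frac{\tau^n}{n!},$$
which is the assertion.
\end{proof}

\begin{lemma}\label{fujiki}
There are a constant $c$ and a complex valued quadratic form $q$ on the space of $\db$-closed $(1,1)$-forms on $X$ such that $\int_X\alpha^{2n}=c\,q(\alpha)^n$.
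\end{lemma}

\begin{proof}
Let $\db\alpha=0$. Applying $\db$ to \eqref{tau} gives $\sigma^n\db\tau=0$, so $\db\tau=0$. By \eqref{line}, $[\tau]=q(\alpha)[\bar\sigma]$ for a unique number $q(\alpha)$. It is quadratic in $\alpha$ because $\tau$ is. Taking $n$-th powers in Dolbeault cohomology, we get
$$\tau^n=q(\alpha)^n\bar\sigma^n+\db v$$
for some $(0,2n-1)$-form $v$. The form $\sigma^nv$ has type $(2n,2n-1)$, so $\sigma^n\db v=\db(\sigma^nv)=d(\sigma^nv)$. Lemma \ref{point} and Stokes' theorem now give the claim, with $c=\binom{2n}{n}\int_X\sigma^n\bar\sigma^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
By Lemma \ref{fujiki}, $c\,q(\eta)^n=1$, and the complex polynomial
$$R(t)=q(\eta+t\eta')/q(\eta)=1+at+bt^2$$
satisfies
$$R(t)^n=\int_X(\eta+t\eta')^{2n}=\sum_{k=0}^{2n}\binom{2n}{k}\delta_k\,t^k.$$
The coefficients of $t$ and $t^{2n}$ give $a=2\delta_1$ and $b^n=1$. For $t\ge0$ the integral is positive, so $R(t)/|R(t)|$ is an $n$-th root of unity. By continuity it is always $1$, its value at $t=0$. Hence $b=\lim_{t\to+\infty}R(t)/t^2\ge0$, and so $b=1$.
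\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define polynomials $P_0,\dots,P_{2n}$ by
$$(1+2xt+t^2)^n=\sum_{k=0}^{2n}\binom{2n}{k}P_k(x)\,t^k.$$
The left hand side is palindromic in $t$ and equals $(1+t)^{2n}$ at $x=1$. So $P_{2n-k}=P_k$ and $P_k(1)=1$. Let $0\le k\le n$. Then $P_k$ has non-negative coefficients and leading term $c_kx^k$, where $c_k=2^k\binom nk/\binom{2n}{k}>0$. Thus $c_kx^k\le P_k(x)\le\max(1,x)^k$ for $x>0$.

Choose a K\"ahler form $\eta$ with $\int_X\eta^{2n}=1$. Theorem \ref{exact}, applied to $\eta'=(g^\ell)^*\eta$, says that $\delta_j(g^\ell)=P_j(\delta_1(g^\ell))$ for all $j$. Hence
\begin{equation}\label{squeeze}
c_k\,\delta_1(g^\ell)^k\;\le\;\delta_k(g^\ell)=\delta_{2n-k}(g^\ell)\;\le\;\max\bigl(1,\delta_1(g^\ell)\bigr)^k.
\end{equation}
Take $\ell$-th roots and let $\ell\to\infty$. By \eqref{one}, both outer terms tend to $d_1(g)^k$, so
$$d_k(g)=d_{2n-k}(g)=d_1(g)^k.$$
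The largest of these numbers is $d_1(g)^n$, and \eqref{gy} gives $h(g)=n\log d_1(g)$. If $h(g)>0$, then $d_1(g)>1$, and the strict inequalities follow.
\end{proof}

\begin{remark}
Multiplying \eqref{tau} by $\bar\sigma^{n-1}$ and integrating, we find
$$q(\alpha)\int_X(\sigma\bar\sigma)^n=\frac n2\int_X\alpha^2(\sigma\bar\sigma)^{n-1}.$$
So $q$ is Beauville's form \cite{Be83} on $(1,1)$-classes, up to normalization. We did not need its signature, its integrality or its invariance under $g$. Nor did we use that $X$ is simply connected.
\end{remark}

\section{Two examples}

The first example writes out Theorem \ref{exact} in low dimensions. The second shows the role of \eqref{line}.
\par\vskip 4pt
\noindent
{\it Example 1.} Normalize $\eta$ by $\int_X\eta^{2n}=1$, and write $\delta_k=\delta_k(g)$ for an arbitrary automorphism $g$ of $X$. If $\dim X=4$, then
$$\delta_3=\delta_1,\qquad \delta_2=\frac{2\delta_1^2+1}{3}.$$
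If $\dim X=6$, then
$$\delta_5=\delta_1,\qquad \delta_4=\delta_2=\frac{4\delta_1^2+1}{5},\qquad \delta_3=\frac{2\delta_1^3+3\delta_1}{5}.$$
These relations hold for each iterate of $g$, before any limit is taken, and they do not depend on the deformation type of $X$ or on the entropy of $g$.
\par\vskip 4pt
\noindent
{\it Example 2.} Let $g$ be an automorphism of a K3 surface $S$ with $\lambda=d_1(g)>1$, and consider $f=g\times{\rm id}$ on $M=S\times S$. Take a K\"ahler form $\omega$ on $S$ with $\int_S\omega^2=1$, and put $\eta=6^{-1/4}(p_1^*\omega+p_2^*\omega)$, where $p_1$, $p_2$ are the projections. With $s_\ell=\int_S(g^\ell)^*\omega\wedge\omega$, we have
$$\int_M\bigl(\eta+t\,(f^\ell)^*\eta\bigr)^4=(1+2s_\ell t+t^2)(1+t)^2.$$
The coefficients of $t$, $t^2$, $t^3$ are $2s_\ell+2$, $4s_\ell+2$, $2s_\ell+2$. Hence $d_1(f)=d_2(f)=d_3(f)=\lambda$, and the formula of Theorem \ref{main} fails for $f$. Lemma \ref{point} still holds, since $M$ carries a holomorphic symplectic form. The step that breaks down is Lemma \ref{fujiki}, because $H^{0,2}_{\db}(M)$ has dimension $2$.

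\begin{thebibliography}{BKLV16}

\bibitem[AC25]{AC25} E. Amerik, S. Cantat, {\it Parabolic automorphisms of hyperk\"ahler manifolds: orbits and Betti maps}, arXiv:2502.01149.

\bibitem[Be83]{Be83} A. Beauville, {\it Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. {\bf 18} (1983), 755--782.

\bibitem[Bo96]{Bo96} F. Bogomolov, {\it On the cohomology ring of a simple hyperk\"ahler manifold (on the results of Verbitsky)}, Geom. Funct. Anal. {\bf 6} (1996), 612--618.

\bibitem[BKLV16]{BKLV16} F. Bogomolov, L. Kamenova, S. Lu, M. Verbitsky, {\it On the Kobayashi pseudometric, complex automorphisms and hyperk\"ahler manifolds}, arXiv:1601.04333.

\bibitem[BN01]{BN01} M. Britze, M. A. Nieper, {\it Hirzebruch--Riemann--Roch formulae on irreducible symplectic K\"ahler manifolds}, arXiv:math/0101062.

\bibitem[DS05]{DS05} T.-C. Dinh, N. Sibony, {\it Green currents for holomorphic automorphisms of compact K\"ahler manifolds}, J. Amer. Math. Soc. {\bf 18} (2005), 291--312.

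\bibitem[Fu87]{Fu87} A. Fujiki, {\it On the de Rham cohomology group of a compact K\"ahler symplectic manifold}, Adv. Stud. Pure Math. {\bf 10} (1987), 105--165.

\bibitem[Gr03]{Gr03} M. Gromov, {\it On the entropy of holomorphic maps}, Enseign. Math. {\bf 49} (2003), 217--235.

\bibitem[GHJ03]{GHJ03} M. Gross, D. Huybrechts, D. Joyce, {\it Calabi--Yau manifolds and related geometries}, Universitext, Springer, 2003.

\bibitem[HS01]{HS01} N. Hitchin, J. Sawon, {\it Curvature and characteristic numbers of hyper-K\"ahler manifolds}, Duke Math. J. {\bf 106} (2001), 599--615.

\bibitem[Ka99]{Ka99} M. Kapranov, {\it Rozansky--Witten invariants via Atiyah classes}, Compositio Math. {\bf 115} (1999), 71--113.

\bibitem[LB16]{LB16} F. Lo Bianco, {\it On the primitivity of birational transformations of irreducible symplectic manifolds}, arXiv:1604.05261.

\bibitem[Og07]{Og07} K. Oguiso, {\it Automorphisms of hyperk\"ahler manifolds in the view of topological entropy}, Contemp. Math. {\bf 422} (2007), 173--185.

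\bibitem[Og09]{Og09} K. Oguiso, {\it A remark on dynamical degrees of automorphisms of hyperk\"ahler manifolds}, Manuscripta Math. {\bf 130} (2009), 101--111; arXiv:0901.4827.

\bibitem[Ve96]{Ve96} M. Verbitsky, {\it Cohomology of compact hyperk\"ahler manifolds and its applications}, Geom. Funct. Anal. {\bf 6} (1996), 601--611.

\bibitem[Yo87]{Yo87} Y. Yomdin, {\it Volume growth and entropy}, Israel J. Math. {\bf 57} (1987), 285--300.

\end{thebibliography}

\end{document}
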